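# The order of magnitude of the Bialostocki–Erdős–Lefmann function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(m,r,t)$ be the least $N$ such that every $r$-colouring of $\{1,\dots,N\}$ contains $t$ successive monochromatic $m$-sets of nondecreasing diameter. We determine $f(m,r,t)$ up to an absolute constant factor, simultaneously for all $m$, $r$ and $t$. In particular, we close the logarithmic gap in the 1995 bounds of Bialostocki, Erdős and Lefmann. The same estimate holds for the zero-sum version of the problem over every abelian group of order $m$.

## 1. Introduction

Write $[N]=\{1,\dots,N\}$ and $\operatorname{diam}B=\max B-\min B$. Throughout, $m\ge2$. In a coloured set of integers, a *chain of length $t$* is a sequence $B_1,\dots,B_t$ of monochromatic $m$-sets, not necessarily of the same colour, with
$$\max B_i<\min B_{i+1},\qquad \operatorname{diam}B_i\le \operatorname{diam}B_{i+1}\qquad(1\le i<t).$$
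Let $f(m,r,t)$ be the least $N$ such that every $r$-colouring of $[N]$ contains a chain of length $t$.

### Previous results

Bialostocki, Erdős and Lefmann [2] introduced this function. They proved $f(m,2,2)=5m-3$, $f(m,3,2)=9m-7$ and
$$c_1mr\le f(m,r,2)\le c_2mr\log_2 r. \tag{1}$$
Later exact results include:

- $f(m,4,2)=12m-9$, by Grynkiewicz [8];
- $f(m,2,3)=8m-5+\lfloor(2m-2)/3\rfloor$, plus $1$ if $m\in\{2,5\}$, by Bernstein, Grynkiewicz and Yerger [1];
- $f(2,2,t)=5t-4$, by O'Neal and Schroeder [10].

For $m=2$, Bollobás, Erdős and Jin [4] showed that $4r+1$ integers force two pairs of strictly increasing diameter, and they gave asymptotic bounds for more pairs. I rely on the account of [4] in [1], and claim no priority for the special case of $m=2$ with $t$ fixed.

Bialostocki and Wilson [3] studied the two-colour variant $g(m,t)$ in which the diameters may be monotone in either direction. For $t\ge3$ they proved
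$$2(m-1)(t+1)+1\le g(m,t)\le\big((t-1)^2+1\big)(2m-1). \tag{2}$$

To my knowledge, (1) and (2) have not been improved in order of magnitude for general $m$, and the joint dependence of $f$ on $r$ and $t$ has not been determined.

### New results

Put $P_0(t)=1$. For $s\ge1$, let $P_s(t)$ be the largest product of $s$ positive integers with sum $t+s$. Define
$$R_s=\big(rtP_s(t)\big)^{1/(2^{s+1}-1)},\qquad \Phi(r,t)=\inf_{s\ge0}\ r\,P_s(t)\,R_s .$$

**Theorem 1.** There are absolute constants $c,C>0$ such that, for all $m\ge2$ and $r,t\ge1$,
$$c\,m\,\Phi(r,t)\le f(m,r,t)\le C\,m\,\Phi(r,t).$$

As $r$ grows relative to $t$, the function passes through infinitely many regimes.

**Corollary 2.**

(a) Always $f(m,r,t)=O(2^tmr)$. In particular, $f(m,r,2)=\Theta(mr)$.

(b) If $r\ge2^{2^t}$, then $f(m,r,t)=\Theta(2^tmr)$.

(c) Let $\sigma_s=2^{s+2}-s-3$. For fixed $s\ge0$ and $t^{\sigma_{s-1}}\le r\le t^{\sigma_s}$,
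$$f(m,r,t)=\Theta_s\Big(m\,r\,t^s\,(rt^{s+1})^{1/(2^{s+1}-1)}\Big).$$
The first three cases are
$$f(m,r,t)\asymp\begin{cases} m\,r^2\,t, & r\le t,\\ m\,r^{4/3}\,t^{5/3}, & t\le r\le t^4,\\ m\,r^{8/7}\,t^{17/7}, & t^4\le r\le t^{11}.\end{cases}$$

(d) $g(m,t)=\Theta(mt)$.

The problem was motivated in part by the Erdős–Ginzburg–Ziv theorem. Let $G$ be an abelian group of order $m$. Under a colouring $[N]\to[r]\times G$, call a set *zero-sum* if the first coordinates of its colours agree and the second coordinates sum to $0$. Define $f_G(r,t)$ like $f(m,r,t)$, with zero-sum $m$-sets in place of monochromatic ones.

It is known that $f_{\mathbb Z_m}(r,2)=f(m,2r,2)$ for $r=1$ [2] and for $r=2$ [7]. We do not decide whether such an equality always holds. We prove that it always holds up to an absolute constant factor.

**Theorem 3.** For every abelian group $G$ of order $m\ge2$ and all $r,t\ge1$,
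$$f_G(r,t)=\Theta\big(m\Phi(r,t)\big)=\Theta\big(f(m,2r,t)\big),$$
with absolute implied constants.

### Method

The starting point is the extremal argument of [1]. There one selects a monochromatic set that continues a chain, ends as early as possible, and subject to this has least diameter. If no longer chain exists, the later colour classes are confined to short intervals.

We make this extremal choice for every position and every chain length at once. This gives $t$ monotone threshold functions, like those used for longest increasing subsequences (see Hammersley [9]). Near a typical point, the thresholds confine a colour class of diameter $L$ to a few intervals of length about $L^2/N$. Iterating this gives the upper bound.

The matching construction colours $x$ by alternate digits of a multiple of $x^2$. Digit-product colourings were used for a related problem by Cong [5]. The only external result used in the proofs of Theorems 1 and 3 is the DeVos–Goddyn–Mohar theorem, which is needed for Theorem 3.

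## 2. The numbers $P_s(t)$

Put
$$\kappa=\kappa_s=1+\Big\lfloor \frac{t}{\max(s,1)}\Big\rfloor,\qquad \theta=1+\frac1\kappa ,$$
so that $2\le\theta^\kappa\le e$. A product of positive integers with given sum is largest when the factors differ by at most one. Hence, for $s\ge1$ and integers $u\ge0$,
$$P_s(t)=\kappa^s\theta^{\,t-s(\kappa-1)},\qquad \frac{P_s(u+1)}{P_s(u)}=1+\frac1{1+\lfloor u/s\rfloor}. \tag{3}$$
The sequence $(1+u)\theta^{-u}$ attains its maximum at $u=\kappa-1$, so
$$1+u\le\kappa\,\theta^{\,u+1-\kappa}\qquad(u=0,1,2,\dots). \tag{4}$$
Applying (4) to each factor of $P_{s-1}(t)$ and using (3) gives
$$P_s(t)\ge \kappa_sP_{s-1}(t)/e\qquad(s\ge1); \tag{5}$$
the case $s=1$ is immediate from $P_1(t)=t+1$.

Finally, $P_s(t)$ is nondecreasing in $s$, and $2^{\min(s,t)}\le P_s(t)\le2^t$. Thus $R_s\to1$ as $s\to\infty$, and
$$r\le\Phi(r,t)\le\min(r^2t,\ 2^tr). \tag{6}$$

## 3. The upper bound

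We prove a density version, which is also needed for Theorem 3. The case $\alpha=1$ gives the upper bound in Theorem 1.

**Proposition 4.** For each $\alpha\in(0,1]$ there is a constant $C_\alpha$ with the following property. If $A\subseteq[N]$ has $|A|\ge\alpha N$ and is $r$-coloured with no chain of length $t+1$, then $N\le C_\alpha m\Phi(r,t)$.

**Proof.** Fix $s\ge0$. We show that $N\le C_\alpha mrP_s(t)R_s$, with $C_\alpha$ independent of $s$. We may assume $N\ge m$.

*Step 1: thresholds.* For $x\in\mathbb Z$, let $d_j(x)$ be the least diameter of the last set of a chain of length $j$ contained in $(-\infty,x]$. Put $d_j(x)=\infty$ if there is no such chain. Each $d_j$ is nonincreasing, and
$$1\le d_1\le d_2\le\dots\le d_{t+1}=\infty .$$
If $x<y$ are the endpoints of a monochromatic $m$-set, then
$$d_j(y)\le y-x<d_j(x-1)\quad\text{for some }j\in[t]. \tag{7}$$
Indeed, take the least $j\le t+1$ with $d_j(x-1)>y-x$. The given set extends a chain of length $j-1$ (the empty chain if $j=1$). So $d_j(y)\le y-x$, and therefore $j\le t$.

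Say that $d_j$ *crosses* the real level $\lambda$ *at time* $p\in\mathbb Z$ if $d_j(p)<\lambda\le d_j(p-1)$. Each $d_j$ crosses each level at most once, and crosses no level $\lambda\le1$.

*Step 2: good points.* Put
$$a=\lceil18/\alpha\rceil,\qquad Q=\big\lceil (tN/m)^{1/2^{s+1}}\big\rceil,\qquad L_i=\frac{N}{a\,4^{i+1}Q^{2^i}}\quad(0\le i\le s).$$
For $i<s$, the ratio $q_i=L_i/L_{i+1}=4Q^{2^i}$ is an integer. For $z\in\mathbb Z$, define two kinds of counts.

- For $0\le i<s$ and $j\in[t]$, let $\Delta_{i,j}(z)$ be the number of levels among $L_{i+1},2L_{i+1},\dots,q_iL_{i+1}$ that $d_j$ crosses at a time $p$ with $|p-z|<L_i$.
- Let $V(z)$ be the number of pairs $(j,\ell)$, with $j\in[t]$ and $\ell$ a positive integer less than $L_s$, such that $d_j$ crosses $\ell+1$ at a time $p$ with $|p-z|<L_s$.

A count at scale $L_i$ vanishes if $L_i\le1$. Otherwise each crossing is counted for at most $3L_i$ integers $z$. Hence
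$$\sum_z\Delta_{i,j}(z)\le3q_iL_i=\frac{3N}{a4^i},\qquad \sum_zV(z)\le3tL_s^2\le\frac{3mN}{a}.$$
Let $w_j=\big(1+(t+1-j)/\kappa\big)^{-2}$, so that $\sum_{j=1}^tw_j\le\kappa$. Call $z$ *good* if
$$V(z)\le m\qquad\text{and}\qquad\sum_{j=1}^tw_j\Delta_{i,j}(z)\le2^{-i}\kappa\quad(0\le i<s). \tag{8}$$
By Markov's inequality, the number of integers that are not good is at most
$$\frac{3N}a+\sum_{i\ge0}\frac{3N}{a2^i}=\frac{9N}a\le\frac{\alpha N}2.$$
Split $(0,N]$ into $4aQ$ half-open intervals of length $L_0$. By pigeonhole, there is a monochromatic set $S_0\subseteq A$ of good points with
$$\operatorname{diam}S_0<L_0,\qquad |S_0|\ge\frac{\alpha N}{8aQr}. \tag{9}$$

*Step 3: nested clusters.* Suppose that $i<s$ and that a nonempty set $S_i$ of diameter less than $L_i$ has been chosen. Let $x_i=\min S_i$. Partition $S_i$ into *cells*, numbered by the value of
$$\lfloor(y-x_i)/L_{i+1}\rfloor\in\{0,\dots,q_i-1\}.$$
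Let $S_{i+1}$ be a largest cell. Its diameter is less than $L_{i+1}$. This defines $S_0\supseteq\dots\supseteq S_s$; put also $x_s=\min S_s$.

Call $y\in S_i$ *late* in $S_i$ if it is not among the first $m-1$ elements of $S_i$. For a late $y$, statement (7) applies to the pair $x_i,y$.

For $i<s$, let $b_i-1$ be the number of nonzero cells of $S_i$ containing a late point. Every point outside these cells lies in cell $0$ or among the first $m-1$ elements. Both of these sets are initial segments of $S_i$, so their union has at most $\max(m,|S_{i+1}|)$ elements. Consequently
$$\max(m,|S_i|)\le b_i\max(m,|S_{i+1}|).$$

Fix $z\in S_s$. For each $i$, every time in $[x_i,\max S_i]$ is at distance less than $L_i$ from $z$. By (7), for each late $y\in S_s$, some $d_j$ crosses $y-x_s+1$ at a time in $[x_s,y]$. So $|S_s|\le m-1+V(z)<2m$, and
$$|S_0|\le2m\prod_{i<s}b_i. \tag{10}$$

*Step 4: the number of cells.* Let $h_i$ be the number of $j\in[t]$ with $d_j(z)\ge L_i$, and let $t_i=h_{i+1}-h_i$. Then
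$$h_0+t_0+\dots+t_{s-1}\le t. \tag{11}$$
Fix $i<s$. The interval $I_j=[d_j(\max S_i),\,d_j(x_i-1)]\subseteq[1,\infty]$ contains $d_j(z)$.

Let $y$ be a late point of $S_i$ in a cell $c\ge1$. By (7), $y-x_i\in I_j$ for some $j\in[t]$. We may take $j\ge j^*:=t-h_{i+1}$. Indeed, if $j<j^*$, then
$$d_{j^*}(z)<L_{i+1}\le y-x_i\le d_j(x_i-1)\le d_{j^*}(x_i-1),$$
so $y-x_i\in I_{j^*}$. One of the following now holds:

1. $cL_{i+1}\le d_j(z)<(c+1)L_{i+1}$;
2. $d_j(z)<cL_{i+1}\le y-x_i$;
3. $y-x_i<(c+1)L_{i+1}\le d_j(z)$.

The first case accounts for at most $t_i$ cells. In the other two cases, $d_j$ crosses $cL_{i+1}$ or $(c+1)L_{i+1}$, respectively, at a time in $[x_i,\max S_i]$. The index $j$ and this level determine $c$, since comparing the level with $d_j(z)$ identifies the case. By (8),
$$b_i\le1+t_i+\sum_{j\in[t],\ j\ge j^*}\Delta_{i,j}(z)\le1+t_i+2^{-i}\kappa\Big(1+\frac{h_{i+1}+1}{\kappa}\Big)^2. \tag{12}$$

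*Step 5: the product.* We claim that $\prod_{i<s}b_i\le C_0P_s(t)$ for an absolute constant $C_0$. This is trivial for $s=0$, so let $s\ge1$. Put
$$Z=\frac{\max(h_0,t_0,\dots,t_{s-1})}{\kappa},\qquad \eta_i=2^{-i}(i+2)^2(1+Z)^2,\qquad F_i=\frac{b_i\,\theta^{\kappa-1-t_i}}{\kappa}.$$
By (3) and (11),
$$\prod_{i<s}b_i\le P_s(t)\,\theta^{-h_0}\prod_{i<s}F_i\le P_s(t)\,2^{-h_0/\kappa}\prod_{i<s}F_i .$$
Since $h_{i+1}\le(i+2)\kappa Z$, inequality (12) gives $b_i\le1+t_i+\kappa\eta_i$. Using (4) and $2\le\theta^\kappa\le e$, we obtain two estimates:
$$F_i\le1+e\eta_i,\qquad F_i\le e(1+Z)\,2^{-t_i/\kappa}(1+e\eta_i).$$
If some $t_i$ equals $\kappa Z$, use the second estimate for one such $i$ and the first for all others. If not, then $h_0=\kappa Z$, and we use the first estimate throughout. In both cases
$$\prod_{i<s}b_i\le P_s(t)\cdot e(1+Z)2^{-Z}\prod_{i\ge0}(1+e\eta_i).$$
As $\log(1+x)\le4x^{1/4}$ for $x\ge0$, the infinite product is at most $\exp\big(O(\sqrt{1+Z})\big)$. The factor multiplying $P_s(t)$ is therefore bounded over $Z\ge0$. This proves the claim.

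*Step 6: conclusion.* Let $X=tN/m\ge1$, so that $Q\le2X^{1/2^{s+1}}$. From (9), (10) and Step 5,
$$X^{1-1/2^{s+1}}\le C'\,rtP_s(t),$$
where $C'\ge1$ depends only on $\alpha$. Hence $X\le C'^2\,rtP_s(t)R_s$, as required. ∎

## 4. The lower bound

**Lemma 5.** Let $s\ge0$. Let $W,k_1,\dots,k_s\ge1$ and $\beta_0,\dots,\beta_s\ge2$ be integers. Put
$$W_0=W,\qquad W_{i+1}=W_i\beta_ik_{i+1}\quad(0\le i<s),\qquad n=W_s\beta_s=W\prod_{i=1}^sk_i\prod_{i=0}^s\beta_i .$$
Then $(m-1)n$ consecutive integers can be coloured with $\prod_i\beta_i$ colours so that every chain has length at most
$$\sum_{i=1}^s(k_i-1)+\sqrt{8W}+64\sum_{i=0}^s\frac{W_i}{\beta_i}. \tag{13}$$

**Proof.** Let $a_i=n/W_i$ and $e_i=a_i/\beta_i$. Then $e_i=k_{i+1}a_{i+1}$ for $i<s$, and $e_s=1$. So every real $u\ge0$ has a unique mixed-radix expansion
$$u=p_0a_0+c_0e_0+p_1a_1+c_1e_1+\dots+p_sa_s+c_se_s+\varphi,$$
where $0\le\varphi<1$ and the digits are nonnegative integers with $c_i<\beta_i$ for all $i$ and $p_i<k_i$ for $i\ge1$. The sum of the terms after $c_ie_i$ lies in $[0,e_i)$.

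Let $N=(m-1)n$. Colour each integer $x\in(N,2N]$ by the digits $(c_0,\dots,c_s)$ of
$$u(x)=\frac{x^2}{2N(m-1)}.$$

Let $x<y$ be the endpoints of a monochromatic $m$-set. We have
$$y-x=2N(m-1)\,\frac{u(y)-u(x)}{x+y}. \tag{14}$$
Since $y-x\ge m-1$ and $x+y>2N$, it follows that $u(y)-u(x)>1$. So $u(x)$ and $u(y)$ differ in some digit $p_i$. Take the least such $i$, let $w\ge1$ be the difference of these digits, and call $(i,w)$ the *type* of the set. Then
$$|u(y)-u(x)-wa_i|<a_i/\beta_i. \tag{15}$$
In particular $u(y)-u(x)\ge wa_i/2$, so (14) gives
$$y-x\ge\frac{wN}{4W_i}. \tag{16}$$

Now fix a chain. For $i\ge1$ there are at most $k_i-1$ types $(i,w)$. If the chain uses $v$ distinct types $(0,w)$, then (16) gives $\frac{v^2}{2}\cdot\frac{N}{4W}\le N$, so $v\le\sqrt{8W}$.

Suppose the chain contains $p\ge2$ sets of type $(i,w)$. Let $x<y$ be the endpoints of the first and $x'<y'$ those of the last. Since $y'-x'\ge y-x$, (14) and (15) yield
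$$\frac{x'+y'}{x+y}\le\frac{w\beta_i+1}{w\beta_i-1}\le1+\frac4{w\beta_i}.$$
Thus $(x'-x)+(y'-y)\le16N/(w\beta_i)$. On the other hand, by (16), each of $x'-x$ and $y'-y$ is at least $(p-1)wN/(4W_i)$. Therefore
$$p-1\le\frac{32W_i}{w^2\beta_i}.$$
Summing over the types that occur and using $\sum_w w^{-2}<2$ gives (13). ∎

**Proof of the lower bound in Theorem 1.** We make no attempt to optimise constants. Put $\gamma=e^{-200}/6400$ and $K=e\gamma^{-3}$.

Trivially $f(m,r,t)\ge\max(mt,(m-1)r)$. By (6), this settles the cases $t<200$ and $r<2/\gamma$. So assume $t\ge200$ and $r\ge2/\gamma$.

*Choice of $s$.* Let $s\ge0$ be least with $R_s\le K\kappa_s^2$. It exists because $R_s\to1$. Write $\kappa=\kappa_s$. We claim that
$$\kappa/\gamma\le R_s\le K\kappa^2. \tag{17}$$
If $s=0$, then $\gamma R_0=\gamma rt\ge2t\ge\kappa$. If $s\ge1$, put $\nu=2^s-1\ge1$. By minimality, $R_{s-1}>K\kappa_{s-1}^2\ge K\kappa^2$. So (5) gives
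$$R_s^{2\nu+1}=R_{s-1}^{\nu}\frac{P_s(t)}{P_{s-1}(t)}\ge\frac{K^\nu\kappa^{2\nu+1}}e\ge(\kappa/\gamma)^{2\nu+1}.$$
This proves (17).

*Choice of the other parameters.* Put
$$E=\min(\kappa,\lfloor t/200\rfloor),\qquad t'=t-100E,\qquad W=\min(E^2,\lfloor\gamma R_s\rfloor).$$
Then $E\le\kappa\le400E$ and $t'\ge t/2$. By (17), there is an absolute $c'>0$ such that
$$E\le W\le E^2,\qquad c'R_s\le W\le\gamma R_s .$$

Let $k_1,\dots,k_s$ be factors attaining $P':=P_s(t')$; there are none if $s=0$. Then $\sum(k_i-1)\le t'$ and $k_i\le\kappa+1\le800E$. For $u\ge t/2$, the ratio in (3) is at most $1+2/\kappa$. Hence
$$P'\ge(1+2/\kappa)^{-100E}P_s(t)\ge e^{-200}P_s(t).$$

Define successively $\beta_i=\lceil2^{i+1}W_i/E\rceil$, with $W_i$ as in Lemma 5. Since $W_i\ge E$, we have $2\le\beta_i\le2^{i+2}W_i/E$. Also $\sum W_i/\beta_i\le E$. So (13) is at most
$$t'+3E+64E<t .$$

*The number of colours.* We have $W_{i+1}\le3200\cdot2^iW_i^2$. So $Y_i=6400\cdot2^iW_i$ satisfies $Y_{i+1}\le Y_i^2$, and $Y_s\le(6400W)^{2^s}$. Using $t\le2^s\kappa\le400\cdot2^sE$, we get
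$$nt\le1600\cdot4^sW_s^2\le\frac{Y_s^2}{6400}\le W(6400W)^{2^{s+1}-1}\le We^{-200}\,rtP_s(t)\le WrtP'.$$
Hence $\prod\beta_i=n/(WP')\le r$.

Finally, multiply $\beta_s$ by $\lfloor r/\prod\beta_i\rfloor$. This changes no $W_i$ and does not increase (13). Afterwards $r/2\le\prod\beta_i\le r$. Lemma 5 now gives
$$f(m,r,t)>(m-1)WP'r/2\ge c\,m\,rP_s(t)R_s\ge c\,m\,\Phi(r,t)$$
for an absolute constant $c>0$. ∎

## 5. Proof of Corollary 2

Part (a) follows from Theorem 1 and (6).

For (b), let $r\ge2^{2^t}$. If $s\ge t$, then $P_s(t)=2^t$. If $s<t$, then $P_s(t)\ge2^s$ and
$$R_s\ge r^{1/2^{s+1}}\ge2^{2^{t-s-1}}\ge2^{t-s}.$$
Together with (6), this gives $\Phi(r,t)=2^tr$.

For (c), we may assume $t\ge2$ and write $r=t^x$. For fixed $j$ we have $P_j(t)=\Theta_j(t^j)$. So the $j$th term in the definition of $\Phi$ is $\Theta_j(t^{\lambda_j})$, where
$$\lambda_j=x+j+\frac{x+j+1}{2^{j+1}-1}.$$
The difference $\lambda_j-\lambda_{j+1}$ is increasing in $x$ and vanishes at $x=\sigma_j$. So for $\sigma_{s-1}\le x\le\sigma_s$, the least exponent is $\lambda_s$, and $\lambda_s\le x+s+2$. This handles the terms with $j\le s+1$. Every term with $j\ge s+2$ is at least $rP_{s+2}(t)=\Omega_s(t^{x+s+2})$. Hence $\Phi(r,t)=\Theta_s(t^{\lambda_s})$.

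For (d), combine $g(m,t)\le f(m,2,t)=O(mt)$ with the lower bound in (2). ∎

## 6. Zero-sum sets

We use the following case of the theorem of DeVos, Goddyn and Mohar [6].

> Let $T$ be a finite sequence in a finite abelian group $G$, and let $1\le k\le|T|$. Let $\Sigma_k(T)$ be the set of sums of $k$-term subsequences of $T$, and let $H$ be the stabiliser of $\Sigma_k(T)$. For $U\in G/H$, let $v_U$ be the number of terms of $T$ in $U$. Then
> $$|\Sigma_k(T)|\ge|H|\Big(1-k+\sum_{U\in G/H}\min(k,v_U)\Big).$$

The next lemma lets us prescribe both endpoints of a zero-sum set.

**Lemma 6.** Let $g_1,\dots,g_n$ be elements of an abelian group $G$ of order $m\ge2$. There is a set $J\subseteq[n]$ with $|J|\ge n/6-4m$ and the following property. Whenever $x,y\in J$ and $y-x\ge16m$, there is an $m$-set $B\subseteq[n]$ with $\min B=x$, $\max B=y$ and $\sum_{i\in B}g_i=0$.

**Proof.** If $m=2$, let $J$ be the set of positions of a most frequent value. Now let $m\ge3$ and $k=m-2$.

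*Dominant cosets.* Let $T$ be a sequence of length at least $2m$. Call a coset of a subgroup of index $d$ *dominant* for $T$ if fewer than $d$ terms of $T$ lie outside it. In particular, $G$ is dominant.

Any two dominant cosets, of indices $d_1$ and $d_2$, share a term of $T$. If neither contains the other, their intersection has index at least $2\max(d_1,d_2)\ge d_1+d_2$, so it is dominant too. Hence there is a least dominant coset $D(T)$. If $T$ is a subsequence of $T'$, then $D(T)\subseteq D(T')$.

We claim that one of the following holds:

(i) some dominant coset $g+H$ satisfies $kg+H\subseteq\Sigma_k(T)$;

(ii) $T$ takes exactly two values, each at least $k$ times.

Let $H$ be the stabiliser of $\Sigma_k(T)$, and let $d$ be its index. If $d=1$, then (i) holds. Otherwise $|\Sigma_k(T)|\le(d-1)|H|$, and the quoted theorem gives
$$\sum_U\min(k,v_U)\le k+d-2<|T|.$$
So some coset $U_0=g+H$ has $v_{U_0}>k$, and
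$$\sum_{U\ne U_0}\min(k,v_U)\le d-2\le k .$$
If $v_U<k$ for all $U\neq U_0$, then $U_0$ is dominant. Also $\Sigma_k(T)$ meets $kg+H$ and therefore contains it, so (i) holds. Otherwise $d=m$ and exactly one other value occurs, so (ii) holds.

*Regular positions.* Split $[n]$ into consecutive blocks of length $8m$, ignoring a final remainder. For $x$ in a block other than the first and last, let $T^+(x)$ consist of the terms after position $x$ up to the end of the next block. Define $T^-(x)$ symmetrically. Call $x$ *regular* if, for both signs:

- $g_x\in D(T^\pm(x))$;
- if $T^\pm(x)$ takes at most two values, then $g_x$ is one of them.

Fix a block and consider the sign $+$. As $x$ moves left through the block, the cosets $D(T^+(x))$ increase under inclusion. Among the positions for which $D(T^+(x))$ is a given coset of index $d$, at most $d$ fail the first condition, because fewer than $d$ of the failures can lie to the right of the leftmost one. The indices of distinct nested proper cosets sum to at most $2m-2$.

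The second condition fails at most twice, since each failure adds a new value as $x$ moves left. So at most $2m$ positions of the block fail for the sign $+$, and likewise for the sign $-$. At least half of each interior block is therefore regular, giving at least $n/2-12m$ regular positions.

*Random thinning.* For a regular $x$, consider the nearest value different from $g_x$ on its left and the nearest one on its right, where these exist. Order $G$ uniformly at random, and keep $x$ if $g_x$ precedes these at most two values. Each regular position is kept with probability at least $1/3$. So for some order, the set $J$ of kept positions has $|J|\ge n/6-4m$.

Let $x,y\in J$ with $y-x\ge16m$. The sequence $T=(g_{x+1},\dots,g_{y-1})$ contains both $T^+(x)$ and $T^-(y)$.

If (i) holds for $T$, regularity gives $g_x,g_y\in D(T)\subseteq g+H$. Since $mg=0$,
$$-g_x-g_y\in-2g+H=kg+H\subseteq\Sigma_k(T).$$

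If (ii) holds for $T$, regularity shows that $g_x$ and $g_y$ are among the two values of $T$. If they were different, each would precede the other in the chosen order. So $g_x=g_y$, and $-g_x-g_y=kg_x\in\Sigma_k(T)$.

In both cases, some $m-2$ positions between $x$ and $y$ complete the required set $B$. ∎

**Proof of Theorem 3.** Colourings whose second coordinate is always $0$ show that $f_G(r,t)\ge f(m,r,t)\ge cm\Phi(r,t)$.

For the upper bound, take a colouring $[N]\to[r]\times G$ with no $t$ successive zero-sum $m$-sets of nondecreasing diameter. Since $\Phi(r,t)\ge r$, we may assume $N\ge48mr$.

For each value of the first coordinate, apply Lemma 6 to the corresponding sequence of second coordinates. The selected integers together form a set $A\subseteq[N]$ with
$$|A|\ge N/6-4mr\ge N/12.$$
Colour $A$ by the first coordinate. By Lemma 6, every monochromatic $(16m+1)$-subset of $A$ has the same endpoints as some zero-sum $m$-set. So $A$ contains no chain of $t$ monochromatic $(16m+1)$-sets. Proposition 4, with $16m+1$ in place of $m$, gives
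$$N\le C_{1/12}\,(16m+1)\,\Phi(r,t).$$
Thus $f_G(r,t)=\Theta(m\Phi(r,t))$. The comparison with $f(m,2r,t)$ follows from Theorem 1, because $\Phi(r,t)\le\Phi(2r,t)\le4\Phi(r,t)$. ∎
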